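\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Computation of maximal spreads of symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spread of a real symmetric matrix is the difference between its largest and its smallest eigenvalue. Zhan asked for the maximal spread of a symmetric $n\times n$ matrix with entries in a given interval, and Fallat and Xing conjectured that an explicit matrix of rank two is extremal. We prove this conjecture for every interval and all sufficiently large $n$. For all $n$, we show that a matrix with entries in $[a,1]$, where $-1<a<1$, has spread at most $2n/\sqrt{3+a}$, and we determine the cases of equality. This bound exceeds the conjectured maximum by at most $1/(2n)$. The proof uses weighted sign patterns and their blow-ups, and needs no computer.
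\end{abstract}

\section{Introduction}

\paragraph{Overview}
The \emph{spread} $s(A)$ of a matrix with real eigenvalues is its largest eigenvalue minus its smallest one. Its study goes back to Mirsky, cf.\ \cite{Mir}. Let $S_n[a,b]$ be the set of real symmetric $n\times n$ matrices with entries in $[a,b]$. Zhan, cf.\ \cite{Zhan}, found the largest and the smallest eigenvalue that can occur in $S_n[a,b]$. He found the maximal spread when $a=-b$, and posed the general case as a problem.

After multiplying by a non-zero scalar, we may assume that the interval is $[a,1]$ with $-1\le a<1$. Let $A_{n,k}$ be the $n\times n$ matrix whose entries equal $a$ in the leading $k\times k$ block and $1$ elsewhere. For $n\ge2$, a computation with a $2\times2$ matrix gives
\begin{equation}\label{eq:Ank}
s(A_{n,k})^2=\frac{4n^2}{3+a}-(1-a)(3+a)\Big(k-\frac n{3+a}\Big)^2 .
\end{equation}

\begin{conjecture}[Fallat and Xing \cite{FX}]\label{conj}
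The spread on $S_n[a,1]$ is maximized by $A_{n,k}$, where $k$ is an integer nearest to $n/(3+a)$.
\end{conjecture}

Zhan's theorem is the case $a=-1$. Calkin, Corless, Gonzalez-Vega, Sendra and Sendra, cf.\ \cite{CCG}, verified the conjecture for some small orders by computer algebra. The closest earlier work is that of Breen, Riasanovsky, Tait and Urschel, cf.\ \cite{BRTU}. They proved the spread conjecture of Gregory, Hershkowitz and Kirkland \cite{GHK} for large graphs, and obtained the bound $s(A)\le 2n/\sqrt3$ on $S_n[0,1]$. Their proof reduces the problem to step functions with seven steps, which are then treated by interval arithmetic. To our knowledge, even the leading constant of the maximal spread has not been determined for any $a$ other than $-1$ and $0$.

\paragraph{Main results}
Our main result proves Conjecture \ref{conj} for every interval and all large orders.

\begin{theorem}\label{thm:exact}
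Let $-1<a<1$. There is an integer $n_0$ such that for $n\ge n_0$ the matrices of maximal spread in $S_n[a,1]$ are, up to simultaneous permutation of rows and columns, precisely the matrices $A_{n,k}$ with $k$ an integer nearest to $n/(3+a)$.
\end{theorem}

The second result holds for every order.

\begin{theorem}\label{thm:bound}
Let $-1<a<1$ and $n\ge2$. Every $A\in S_n[a,1]$ satisfies
\[
s(A)\le\frac{2n}{\sqrt{3+a}}.
\]
Equality holds if and only if $k=n/(3+a)$ is an integer and $A$ equals $A_{n,k}$ up to simultaneous permutation of rows and columns.
\end{theorem}

In particular, Conjecture \ref{conj} holds whenever $n/(3+a)$ is an integer. Since $(1-a)(3+a)\le4$, it also follows from \eqref{eq:Ank} that the conjectured value is within $1/(2n)$ of the true maximum for all $n\ge2$. We do not prove the exact statement for all $n$: for each $a$ finitely many orders remain, and our $n_0$ comes from a compactness argument.

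\paragraph{Sign patterns and weights}
We use the scheme by which Basso, cf.\ \cite{Bas}, computed the maximal projection constant of two-dimensional spaces. A matrix that maximizes a sum of eigenvalues has the sign pattern of the corresponding spectral projection, and so it is a blow-up of a matrix from a short list of types. A blow-up has the same non-zero eigenvalues as the original matrix with weights. It therefore remains to optimize the weights.

For the spread, the projection is replaced by a difference of two projections of rank one, and the list consists of pairs of threshold graphs. This list is infinite. The main new step, Lemma \ref{lem:three}, makes it finite: three weights can be moved so that both extreme eigenvalues are kept while the total weight decreases. This is akin to the second-order test for bang-bang controls. The remaining patterns have order at most three, and we treat them by writing the loss of spread as a sum of squares.

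The passage to a limit object, the ellipse equation in Lemma \ref{lem:max}, the threshold structure, and the vertex-by-vertex return to finite matrices all have counterparts for $a=0$ in \cite{BRTU}. We prove everything that we need.

\section{A formula for the maximal spread}

\paragraph{Weighted matrices}
Throughout, $-1<a<1$ is fixed and
\[
c:=1-a,\qquad \tau:=1+a .
\]
Thus $c+\tau=2$ and $3+a=2+\tau$. Let $A\in S_d[a,1]$ and let $D=\diag(w_1,\dots,w_d)$ have positive diagonal. The \emph{weighted matrix} $AD$ is self-adjoint for the inner product $\sum_i w_i\phi_i\chi_i$, and $\tr D$ is its \emph{total weight}. If the $w_i$ are integers, then the blow-up of $A$, in which the $i$-th row and column are repeated $w_i$ times, has the same non-zero eigenvalues as $AD$, cf.\ \cite[Lemma 2.2]{Bas}.

We denote the coordinates of $z\in\R^2$ by $f$ and $g$, and set
\[
[z,z']:=ff'-gg',\qquad \psi(t):=\max\{t,at\}=\tfrac\tau2t+\tfrac c2|t| .
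\]
Let $\mathcal M$ be the set of Borel probability measures $\mu$ on $\R^2$ with $\int f^2d\mu\le1$ and $\int g^2d\mu\le1$. We define
\[
E(\mu):=\iint\psi([z,z'])\,d\mu(z)\,d\mu(z'),\qquad \sigma:=\max_{\mu\in\mathcal M}E(\mu).
\]
The maximum exists. Indeed, the bound on the second moments makes $\mathcal M$ weakly compact and makes $|z||z'|$ uniformly integrable, so that $E$ is continuous.

\begin{lemma}\label{lem:comp}
Let $A$ be a symmetric measurable kernel with values in $[a,1]$ on a probability space. If $\phi,\chi$ have $L^2$-norm at most one, then $\langle A\phi,\phi\rangle-\langle A\chi,\chi\rangle\le\sigma$. In particular, $s(AD)\le\sigma\tr D$ for every weighted matrix, and $\sigma\ge2/\sqrt{3+a}>1$.
\end{lemma}

\begin{proof}
The distribution of $(\phi,\chi)$ lies in $\mathcal M$, and $\rho t\le\psi(t)$ for all $\rho\in[a,1]$. This gives the inequality. For the lower bound, take the matrix with rows $(a,1)$ and $(1,1)$ and the weights $1/(3+a)$ and $(2+a)/(3+a)$.
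\end{proof}

\paragraph{Maximizing measures}
Fix $\mu\in\mathcal M$ with $E(\mu)=\sigma$. Let $A(z,z')$ be $1$ if $[z,z']\ge0$ and $a$ otherwise, and regard $A$ as an operator on $L^2(\mu)$. The numbers
\[
p:=\langle Af,f\rangle,\qquad q:=-\langle Ag,g\rangle
\]
are at most $1$ and have sum $\sigma>1$, so they are positive. By Lemma \ref{lem:comp}, $f$ maximizes and $g$ minimizes the quadratic form of $A$ on the unit ball. Hence $f$ and $g$ are unit eigenvectors for the extreme eigenvalues $p$ and $-q$.

We put $(z,z'):=pff'+qgg'$. For a measurable function $\rho\colon\R^2\to[a,1]$ let
\[
z_\rho:=\Big(\frac1p\int\rho f\,d\mu,\ -\frac1q\int\rho g\,d\mu\Big),\qquad\text{so that}\qquad (z_\rho,z)=\int\rho(z')[z,z']\,d\mu(z').
\]
Then $U(z):=\int\psi([z,z'])\,d\mu(z')$ equals $\max_\rho(z_\rho,z)$. We call $\rho$ \emph{optimal for $z$} if it attains this maximum; for instance, $A(z,\cdot)$ is optimal for $z$. Finally, we set
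\begin{equation}\label{eq:V}
V(z):=2U(z)-(z,z)=\max_\rho\big\{(z_\rho,z_\rho)-(z-z_\rho,z-z_\rho)\big\}
\end{equation}
and $\zeta=(\alpha,\beta):=\int z\,d\mu(z)$.

\begin{lemma}\label{lem:max}
The following statements hold.
\begin{enumerate}
\item $V\le\sigma$ on $\R^2$, with equality on $\supp\mu$.
\item If $V(z)=\sigma$ and $\rho$ is optimal for $z$, then $z=z_\rho$ and $(z,z)=\sigma$. Moreover, the set $\{z':[z,z']=0\}$ is $\mu$-null.
\item $[z,\zeta]>0$ for all $z\in\supp\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the Rayleigh quotients of $f$ and $g$ for the kernel $A$ and the measure $(1-h)\mu+h\delta_z$. Their difference is
\[
\sigma+h\big(2U(z)-(z,z)-\sigma\big)+O(h^2).
\]
It is at most $\sigma$ for small $h>0$, so $V(z)\le\sigma$. As $V$ is continuous and $\int V\,d\mu=2\sigma-(p+q)=\sigma$, equality holds on the support.

(2) By \eqref{eq:V} and (1), we have $(z_\rho,z_\rho)\le V(z_\rho)\le\sigma$ for every $\rho$. So $V(z)=\sigma$ forces $z=z_\rho$ and $(z,z)=\sigma$. In particular, $0\notin\supp\mu$. An optimal $\rho$ may be changed arbitrarily on $\{z':[z,z']=0\}$, and $z_\rho$ does not change. Thus $z'=0$ almost everywhere on this set, and the set is null.

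(3) Since $\psi(t)-\psi(-t)=\tau t$, we have $V(-z)=\sigma-2\tau[z,\zeta]$ for $z\in\supp\mu$. Hence $[z,\zeta]\ge0$. Suppose that equality holds. If $\rho$ is optimal for $z$, then $\tau-\rho$ is optimal for $-z$, and (2) gives $z_\rho+z_{\tau-\rho}=0$. This means $\zeta=0$. Then
\[
\sigma=\frac c2\iint|[z,z']|\le\frac c2\Big(\iint[z,z']^2\Big)^{1/2}\le\frac c{\sqrt2}.
\]
But $c/\sqrt2<2/\sqrt{4-c}$, because $8-c^2(4-c)=(2-c)(4+2c-c^2)>0$. This contradicts Lemma \ref{lem:comp}.
\end{proof}

Integrating (3) gives $[\zeta,\zeta]=\alpha^2-\beta^2>0$. After replacing $f$ by $-f$ if necessary, we assume $\alpha>0$. The support lies on an ellipse and in an open half-plane, so the function
\[
y(z):=\frac{\alpha g-\beta f}{\alpha f-\beta g}
\]
is injective on it. Writing $y=y(z)$ and $y'=y(z')$, we have
\begin{equation}\label{eq:y}
[z,z']=\frac{[z,\zeta][z',\zeta]}{[\zeta,\zeta]}\,(1-yy').
\end{equation}
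By Lemma \ref{lem:max}(2), distinct points of the support have rows $A(z,\cdot)$ that differ on a set of positive measure.

\begin{lemma}\label{lem:finite}
The support of $\mu$ is finite.
\end{lemma}

\begin{proof}
For $\phi,\chi\in L^\infty(\mu)$ put $\mathcal E(\phi,\chi):=\iint\psi([z,z'])\phi(z)\chi(z')\,d\mu\,d\mu$. Let $L$ be the space of those $\phi$ with $\int\phi f^2d\mu=\int\phi g^2d\mu=0$. On the support, $U(z)=(z,z)=\sigma$. Therefore, for $\phi\in L$ and small $h$, the measure $(1+h\phi)\mu$ lies in $\mathcal M$ and has energy $\sigma+h^2\mathcal E(\phi,\phi)$. So $\mathcal E$ is negative semidefinite on $L$.

If $z$ and $z'$ both range over one of the three sets $\{y<-1\}$, $\{|y|\le1\}$, $\{y>1\}$, then $\psi([z,z'])$ is a fixed multiple of $[z,z']$. Hence $\mathcal E(\phi,\phi)=0$ for every $\phi\in L$ that is supported on one of these sets and is orthogonal to $f$ and $g$. By semidefiniteness, such a $\phi$ is $\mathcal E$-orthogonal to all of $L$. These functions span a subspace of finite codimension, so $\mathcal E$ has finite rank. By continuity, the kernel $\psi([z,z'])$ has finite rank on $\supp\mu$. Since $\psi(t)-t=c(-t)_+$, it follows from \eqref{eq:y} that the kernel $(yy'-1)_+$ has finite rank there, too.

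Suppose that the support is infinite. By symmetry, we may assume that for every $N$ it contains points with $0<y_1<\dots<y_{N+1}$. Their rows differ, so it also contains points with $1/y_{j+1}<y_j'\le1/y_j$ for $1\le j\le N$. The $N\times N$ matrix $\big((y_{i+1}y_j'-1)_+\big)_{i,j}$ is triangular with positive diagonal. For large $N$ this is a contradiction.
\end{proof}

\section{The pattern of a maximizer}

\paragraph{Chains}
Let $z_i=(f_i,g_i)$ be the atoms of $\mu$, with masses $w_i$ and $y_i:=y(z_i)$. Write
\[
A(z_i,z_j)=1-cB_{ij}.
\]
Then $B$ is the adjacency matrix of a graph with loops. We have $y_iy_j\ne1$ for all $i,j$, and $B_{ij}=1$ if and only if $y_iy_j>1$. The rows of $B$ are distinct. In particular, at most one vertex is \emph{isolated}, that is, has a zero row.

The other vertices form two \emph{sides}, according to the sign of $y_i$, and no edge joins different sides. Order a side by increasing value of $|\log|y_i||$. Then:
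\begin{equation}\label{eq:chain}
\text{two vertices are adjacent if and only if the later one has a loop.}
\end{equation}
Two consecutive vertices that are both looped or both unlooped would have equal rows, so the two kinds alternate. The last vertex has a loop, as it is not isolated. By a \emph{chain} we mean a non-empty side, followed by the isolated vertex if there is one. A chain still satisfies \eqref{eq:chain} and alternates.

Number the vertices of a chain $1,2,\dots$. Let $\epsilon=1$ if vertex $1$ has a loop and $\epsilon=-1$ otherwise. Rows $1$ and $2$ of $B$ differ only in column $1$, and rows $1$ and $3$ differ only in column $2$. So an eigenvector $\phi$ of $A$ with eigenvalue $\lambda\ne0$ satisfies
\begin{equation}\label{eq:rec}
\phi_2=\phi_1+\gamma w_1\phi_1,\qquad \phi_3=\phi_1-\gamma w_2\phi_2,\qquad\text{where }\gamma:=\epsilon c/\lambda,
\end{equation}
as far as these vertices exist. If the chain has at least two vertices, then $f_1g_1\ne0$. Indeed, otherwise \eqref{eq:rec} and the ellipse equation would give $z_2=\pm z_1$.

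The next lemma is the central step.

\begin{lemma}\label{lem:three}
A chain has at most two vertices.
\end{lemma}

\begin{proof}
Suppose that it has at least three.

\emph{Step 1: parameters.} Put $X:=f_2/f_1$, $Y:=g_2/g_1$ and $t:=w_2/w_1$, and write $\hat x:=1-tx(x-1)$. By \eqref{eq:rec},
\[
p(X-1)=-q(Y-1)=\epsilon cw_1,\qquad f_3=\hat Xf_1,\qquad g_3=\hat Yg_1 .
\]
The points $z_1,z_2,z_3$ lie on the ellipse $(z,z)=\sigma$, so
\begin{equation}\label{eq:ell}
pf_1^2(X^2-1)+qg_1^2(Y^2-1)=0,\qquad pf_1^2(\hat X^2-1)+qg_1^2(\hat Y^2-1)=0 .
\end{equation}
The first equation shows that $\{X,Y\}=\{\xi,\eta\}$ with $\xi>1>\eta>-1$, and that $f_1^2(1+X)=g_1^2(1+Y)$. We have the identity
\[
\hat x^2-1=-t(x^2-1)\,\frac{x(1+\hat x)}{1+x}.
\]
Hence, by \eqref{eq:ell}, the quotient $x(1+\hat x)/(1+x)$ takes the same value $\Lambda$ at $\xi$ and $\eta$. That is,
\begin{equation}\label{eq:Lam}
x\hat x=\Lambda(1+x)-x\quad\text{and}\quad \hat x^2-1=-t\Lambda(x^2-1)\qquad\text{for }x\in\{\xi,\eta\}.
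\end{equation}
Set
\[
u:=\xi+\eta-1,\qquad\pi:=\xi\eta,\qquad v:=u+\pi,\qquad W:=(1+\xi)(1+\eta)=v+2>0.
\]
The polynomial $tx^3-tx^2+(\Lambda-2)x+\Lambda$ has the roots $\xi$, $\eta$ and $-u$. Vieta's formulas give
\begin{equation}\label{eq:vieta}
\Lambda=t\pi u,\qquad \frac2t=(u-\pi)+u^2+\pi u,\qquad\text{and hence}\qquad\Lambda W=\pi(2+tv).
\end{equation}

\emph{Step 2: signs.} As $B_{13}=B_{11}$, we have
\[
0<\frac{[z_1,z_3]}{[z_1,z_1]}=\frac{(1+Y)\hat X-(1+X)\hat Y}{Y-X}=1+tv .
\]
Write $\{2,3\}=\{i,j\}$, where $j$ has a loop. By \eqref{eq:chain}, every neighbour of $i$ is a neighbour of $j$. Therefore Lemma \ref{lem:max} yields
\[
(z_i,z_j)=[\zeta,z_j]-c\sum_lB_{il}w_l[z_l,z_j]\ge[\zeta,z_j]>0 .
\]
By \eqref{eq:ell}, \eqref{eq:Lam} and \eqref{eq:vieta}, the number $(z_2,z_3)$ is a positive multiple of
\[
(1-\eta^2)\xi\hat\xi+(\xi^2-1)\eta\hat\eta=(\xi-\eta)(\Lambda W-1-\pi)=(\xi-\eta)\big(\pi(1+tv)-1\big).
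\]
It follows that $\pi>0$. Also $u-\pi=(\xi-1)(1-\eta)>0$. Now \eqref{eq:vieta} gives $2/t>2\pi u$, so $0<\Lambda<1$. If $\pi\ge1$, then $v>1>\Lambda^2$. If $\pi<1$, then $v>\pi u$ and so $vt\Lambda>\Lambda^2$. In both cases
\begin{equation}\label{eq:pos}
v(1+t\Lambda)>\Lambda^2 .
\end{equation}

\emph{Step 3: a deformation.} Replace $w_i$ by $\tilde w_i:=w_i+\delta_i$ for $i=1,2,3$, where the $\delta_i$ are small. Let $\lambda\in\{p,-q\}$, and let $\phi$ be the corresponding eigenvector, scaled so that $\phi_1=1$. Then $\phi_2=x$, $\phi_3=\hat x$ and $\gamma=(x-1)/w_1$, where $x=X$ or $x=Y$, respectively. Put $\tilde\phi_1:=1$, and define $\tilde\phi_2,\tilde\phi_3$ by \eqref{eq:rec} with the new weights. Let
\[
\Sigma:=\sum_{i\le3}w_i\phi_i,\qquad\tilde\Sigma:=\sum_{i\le3}\tilde w_i\tilde\phi_i.
\]
Every row of $A$ other than rows $1$ and $2$ is constant on the columns $1,2,3$. So, if $(\tilde\phi_3,\tilde\Sigma)$ is a non-zero multiple of $(\phi_3,\Sigma)$, then we can rescale $\tilde\phi$ and extend it by the remaining entries of $\phi$. The result is an eigenvector of the reweighted matrix with the same eigenvalue $\lambda$.

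By \eqref{eq:rec}, $\Sigma=(\phi_2-\phi_3)/\gamma+w_3\phi_3$, and likewise for $\tilde\Sigma$. In particular, $(\phi_3,\Sigma)\ne(0,0)$, since $\phi_2\neq0$. Using \eqref{eq:rec} again,
\begin{align*}
\tilde\Sigma\phi_3-\Sigma\tilde\phi_3&=\sum_{i\le3}\delta_i\phi_i\tilde\phi_i\\
&=\delta_1+\delta_2x^2+\delta_3\hat x^2+\gamma\big(\delta_1\delta_2x-\delta_2\delta_3x\hat x-\gamma w_2\delta_1\delta_3\hat x\big)+O(|\delta|^3).
\end{align*}
Divide by $x^2-1$ and use \eqref{eq:Lam}. We see that $\lambda$ remains an eigenvalue if a certain polynomial of the form
\begin{equation}\label{eq:cond}
\frac{\delta_1+\delta_2+\delta_3}{x^2-1}+\delta_2-t\Lambda\delta_3+\frac{\Gamma(x)}{w_1}+O(|\delta|^3)
\end{equation}
vanishes, where
\[
\Gamma(x):=\delta_1\delta_2\frac x{1+x}-\delta_2\delta_3\frac{x\hat x}{1+x}-t\delta_1\delta_3\frac{(x-1)\hat x}{1+x}.
\]
The linear parts of \eqref{eq:cond} for $x=\xi$ and $x=\eta$ are independent. By the implicit function theorem, both polynomials vanish along a curve
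\[
\delta=h\,(-1-t\Lambda,\ t\Lambda,\ 1)+O(h^2).
\]
For $x\in\{\xi,\eta\}$, \eqref{eq:Lam} gives
\[
\frac{x\hat x}{1+x}=\Lambda-\frac x{1+x},\qquad\frac{(x-1)\hat x}{1+x}=\Lambda\,\frac{x-1}x-\frac{x-1}{x+1}.
\]
Together with $\Lambda W/\pi-2=tv$, this shows that along the curve
\[
\Gamma(\xi)-\Gamma(\eta)=\frac{\xi-\eta}W\big(\delta_1\delta_2+\delta_2\delta_3-t^2v\,\delta_1\delta_3\big)
=\frac{\xi-\eta}W\,t^2h^2\big(v(1+t\Lambda)-\Lambda^2\big)+O(h^3).
\]
Subtracting the two equations \eqref{eq:cond}, we get
\[
\Big(\frac1{\xi^2-1}+\frac1{1-\eta^2}\Big)(\delta_1+\delta_2+\delta_3)=-\frac{\Gamma(\xi)-\Gamma(\eta)}{w_1}+O(h^3).
\]
By \eqref{eq:pos}, this is negative for small $h\ne0$. So there is a weighted matrix of total weight less than $1$ with the eigenvalues $p$ and $-q$. This contradicts Lemma \ref{lem:comp}.
\end{proof}

\paragraph{Components of order at most two}
By Lemma \ref{lem:three}, a non-empty side is either a \emph{loop}, that is, a single looped vertex, or a \emph{split pair}, that is, an unlooped vertex joined to a looped one. If there is an isolated vertex, then split pairs do not occur.

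Consider any weighted graph whose components are isolated vertices, loops and split pairs. We regard $B$, the all-ones matrix $J$ and $A=J-cB$ as weighted matrices, and set
\[
H(\lambda):=\langle(\lambda+B)^{-1}\one,\one\rangle.
\]
Suppose that $\lambda+B$ is invertible. If $H(\lambda)=c$, then $c\lambda$ is an eigenvalue of $A$, with eigenvector $(\lambda+B)^{-1}\one$. Conversely, if $c\lambda$ has an eigenvector that is not orthogonal to $\one$, then $H(\lambda)=c$.

The function $H$ is a sum over the components. An isolated vertex of weight $r$, a loop of weight $k$, and a split pair with unlooped weight $r$ and looped weight $x$ contribute, respectively,
\begin{equation}\label{eq:H}
\frac r\lambda,\qquad\frac k{\lambda+k},\qquad1-\frac{\lambda(\lambda-r)}{\lambda^2+x\lambda-xr}.
\end{equation}
On the split pair, $B$ has eigenvalues $\nu>0>-\theta$, where $\nu-\theta=x$ and $\nu\theta=xr$. In particular, $\theta<r$. Every eigenvalue of a component gives a pole in \eqref{eq:H}, so its eigenvector is not orthogonal to $\one$.

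\begin{lemma}\label{lem:split}
For the maximizer $\mu$, the largest eigenvalue of $B$ is not attained on a split pair.
\end{lemma}

\begin{proof}
Suppose that it is attained on a split pair with vertices $1,2$ and parameters $r,x,\nu,\theta$. The eigenvalue equations read
\[
(p+cB)f=\alpha\one,\qquad(cB-q)g=\beta\one .
\]
Since $J$ is positive semidefinite, $q\le c\nu$. We may assume $g_1>0$. Then $g_2=(1+cr/q)g_1>0$ by \eqref{eq:rec}. Pairing the second equation with the non-negative $\nu$-eigenvector of the split pair shows that $\beta\ge0$, with equality if and only if $q=c\nu$. Now $\alpha f_i-\beta g_i>0$ gives $f_1,f_2>0$. As $f_2=(1-cr/p)f_1$, we obtain $p/c>r$.

Replace the split pair by a loop of weight $\nu$ and an isolated vertex of weight $r-\theta$. The total weight does not change. By \eqref{eq:H}, the new function $\tilde H$ satisfies
\begin{equation}\label{eq:diff}
\tilde H(\lambda)-H(\lambda)=\frac{x(r-\theta)(\lambda-r)}{\lambda(\lambda+\nu)(\lambda-\theta)} .
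\end{equation}
If $\phi$ is a unit eigenvector of a component of $B$ with eigenvalue $\kappa$, then $\langle A\phi,\phi\rangle\le p$ gives $p+c\kappa\ge\langle\phi,\one\rangle^2>0$. So $H$ and $\tilde H$ have no pole in $[p/c,\infty)$, and $H(p/c)=c$. By \eqref{eq:diff}, $\tilde H(p/c)>c$. Since $\tilde H$ tends to $0$ at infinity, the new matrix has an eigenvalue larger than $p$.

We claim that it also has an eigenvalue at most $-q$. Suppose first that $q=c\nu$. Then $g$ is a $\nu$-eigenvector of $B$ orthogonal to $\one$, so $\nu$ is also an eigenvalue of the other side. The new graph thus has $\nu$ as a double eigenvalue, and the new matrix has the eigenvalue $-c\nu$.

Suppose now that $q<c\nu$, so that $\beta>0$. By interlacing, the largest eigenvalue of the other side, if that side is non-empty, is at most $q/c$. It is not equal to $q/c$, as we see by pairing $(cB-q)g=\beta\one$ with its eigenvector. Hence $H(-q/c)=c$, and $\tilde H$ is continuous on $(-\nu,-q/c]$. By \eqref{eq:diff}, $\tilde H(-q/c)<c$, whereas $\tilde H(\lambda)\to+\infty$ as $\lambda\downarrow-\nu$. The claim follows.

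The new matrix therefore has spread larger than $\sigma$, which contradicts Lemma \ref{lem:comp}.
\end{proof}

\begin{corollary}\label{cor:list}
The graph of a maximizer consists of
\begin{enumerate}
\item[(a)] a loop and an isolated vertex, or
\item[(b)] two loops and an isolated vertex, or
\item[(c)] a loop and a split pair.
\end{enumerate}
\end{corollary}

\begin{proof}
As $A$ has a positive and a negative eigenvalue, there are at least two vertices and $B\ne0$. By Lemma \ref{lem:split}, one side is a loop. The only case not listed is that of two loops alone. There $\sigma^2=a^2(w_1-w_2)^2+4w_1w_2\le1$, which is false.
\end{proof}

\section{Applications: computation of the maximal spread}

\paragraph{Patterns of order three}
For a weighted matrix of total weight $n$ and spread $s$, we set
\[
k_0:=\frac n{2+\tau},\qquad\Delta:=\frac1c\Big(\frac{4n^2}{2+\tau}-s^2\Big).
\]
For pattern (a) with a loop of weight $k$, we have $\Delta=(2+\tau)(k-k_0)^2$, as in \eqref{eq:Ank}.

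Suppose that the order is three and that the middle eigenvalue is $c\lambda$. Let
\[
\ell:=\sum_iB_{ii}w_i,\qquad e:=\sum_{i,j}B_{ij}w_iw_j,\qquad K:=\ell+\lambda.
\]
The matrix has trace $n-c\ell$, and its square has trace $n^2-c\tau e$. Hence
\[
s^2=2(n^2-c\tau e-c^2\lambda^2)-(n-cK)^2,
\]
which can be rewritten as
\begin{equation}\label{eq:Delta}
\Delta=(2+\tau)(K-k_0)^2+2\tau(e-K^2)+2c\lambda^2 .
\end{equation}

\begin{lemma}\label{lem:b}
For pattern (b) with arbitrary positive weights, $\Delta>0$.
\end{lemma}

\begin{proof}
Let the loops have weights $k_1\ge k_2$, and let the isolated vertex have weight $r$. By \eqref{eq:H}, we have $H(-m)=c$ for some $m\in(0,k_2)$. By interlacing, $-cm$ is the middle eigenvalue. Put
\[
S:=(k_1-m)+(k_2-m),\qquad P:=(k_1-m)(k_2-m).
\]
The equation $H(-m)=c$ says that $r=m(\tau+mS/P)$. Thus
\[
K=S+m,\qquad(2+\tau)K-n=S\,(1+\tau-m^2/P),\qquad e-K^2=m^2-2P .
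\]
Since $S^2\ge4P$ and $\tau<2$, \eqref{eq:Delta} gives
\[
\Delta\ge\frac{4P(1+\tau-m^2/P)^2}{2+\tau}+4m^2-4\tau P=\frac{4(P^2-\tau Pm^2+m^4)}{(2+\tau)P}>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:c}
Consider pattern (c), with a loop of weight $k>0$ and a split pair of unlooped weight $r>0$ and looped weight $x>0$. The middle eigenvalue is $cm$, where $0<m<\min\{r,\tau x\}$ and
\begin{equation}\label{eq:m}
\frac m{m+k}+\frac{m(r-m)}{x(r-m)-m^2}=\tau .
\end{equation}
With $\xi:=(x+m)/(1+\tau)$, we have
\[
\Delta>(2+\tau)(k-a\xi-k_0)^2+4\tau\xi^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:H}, the equation $H(m)=c$ is \eqref{eq:m}. The left side of \eqref{eq:m} runs from $0$ to $+\infty$ on $(0,\theta)$, so there is a root $m$ in this interval. By interlacing, $cm$ is the middle eigenvalue. Put $r':=r-m>0$. The second fraction in \eqref{eq:m} has a positive denominator and is less than $\tau$. Therefore
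\begin{equation}\label{eq:rprime}
r'(\tau x-m)>\tau m^2,
\end{equation}
and in particular $m<\tau x$.

We have $K=k+x+m$, $n=K+r'$ and $e=k^2+x^2+2xr$. Hence
\[
2\tau(e-K^2)+2cm^2=4\big(-\tau K(x+m)+\tau(x+m)^2+\tau xr'+(1-\tau)m^2\big).
\]
Using $(2+\tau)(K-k_0)=(1+\tau)K-r'$ and $K-2\tau\xi=k-a\xi$, we also find
\[
(2+\tau)(K-k_0)^2=(2+\tau)(k-a\xi-k_0)^2+4\big(\tau K(x+m)-\tau\xi r'-(2+\tau)\tau^2\xi^2\big).
\]
Add these two identities and use $(1+\tau)^2-\tau(2+\tau)=1$. By \eqref{eq:Delta},
\[
\Delta=(2+\tau)(k-a\xi-k_0)^2+4\tau\xi^2+\frac{4m^2}{1+\tau}+\frac{4\tau}{1+\tau}\big(r'(\tau x-m)-\tau m^2\big).
\]
The last two terms are positive by \eqref{eq:rprime}.
\end{proof}

\paragraph{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
A maximizer $\mu$ has total weight $1$, and $\Delta\le0$ by Lemma \ref{lem:comp}. Lemmas \ref{lem:b} and \ref{lem:c} exclude (b) and (c) in Corollary \ref{cor:list}. So every maximizer has pattern (a), its loop has weight $1/(3+a)$, and
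\[
\sigma=\frac2{\sqrt{3+a}} .
\]
The inequality now follows from Lemma \ref{lem:comp}.

Suppose that $A\in S_n[a,1]$ attains it. Let $f,g$ be eigenvectors for the extreme eigenvalues with $\sum f_i^2=\sum g_i^2=n$, and put $z_i:=(f_i,g_i)$. Then
\[
\sigma=\frac1{n^2}\sum_{i,j}A_{ij}[z_i,z_j]\le E\Big(\frac1n\sum_i\delta_{z_i}\Big)\le\sigma .
\]
So this measure is a maximizer, and $A_{ij}[z_i,z_j]=\psi([z_i,z_j])$ for all $i,j$. No $[z_i,z_j]$ vanishes, by Lemma \ref{lem:max}. Hence $A$ is the blow-up of pattern (a) with $k=n/(3+a)$. The converse follows from \eqref{eq:Ank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By \eqref{eq:Ank}, it suffices to show that for large $n$ every matrix of maximal spread is a permutation of some $A_{n,k}$. Suppose that $A^{(n)}$ is a counterexample for infinitely many $n$.

Let $np_n$ and $-nq_n$ be the extreme eigenvalues of $A^{(n)}$. Define $z_i=z_i^{(n)}$ as in the previous proof, and let $\mu_n:=\frac1n\sum_i\delta_{z_i}$. The matrix whose entries are $1$ or $a$ according to the sign of $[z_i,z_j]$ has spread at least $nE(\mu_n)$. By maximality, it follows that
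\begin{equation}\label{eq:pattern}
A^{(n)}_{ij}[z_i,z_j]=\psi([z_i,z_j])\quad\text{for all }i,j,
\end{equation}
and $E(\mu_n)=p_n+q_n$. This tends to $\sigma$ by \eqref{eq:Ank} and Theorem \ref{thm:bound}.

As $p_n,q_n\le1$ and $\sigma>1$, both $p_n$ and $q_n$ are bounded away from $0$. The eigenvalue equations give $|f_i|\le1/p_n$ and $|g_i|\le1/q_n$, so all $z_i$ lie in a fixed compact set. Along a subsequence, $\mu_n$ converges to a maximizer $\mu$. It has a looped atom $z_K$ and an isolated atom $z_R$. Since $[\cdot,\cdot]$ does not vanish on pairs of atoms, $p_n\to p$ and $q_n\to q$. Consequently, the functions
\[
V_n(z):=2\int\psi([z,z'])\,d\mu_n(z')-p_nf^2-q_ng^2
\]
converge to $V$ locally uniformly.

\emph{Step 1: the pattern of $A^{(n)}$.} Fix $i$. Replace $z_i$ by $z_K$, and replace the $i$-th row and column of $A^{(n)}$ by the entries $A(z_K,z_j)$. The difference of the Rayleigh quotients of $f$ and $g$, divided by $n$, changes by
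\[
\frac1n\big(V_n(z_K)-V_n(z_i)\big)+O(n^{-2}),
\]
uniformly in $i$. By maximality, $\min_iV_n(z_i)\ge\sigma-o(1)$. Hence all $z_i$ are within $o(1)$ of the set $\{V=\sigma\}$.

By Lemma \ref{lem:max}(2), each point of this set has the form $z_\rho$, where $(z_\rho,z_\rho)=\sigma$ and $(\rho(z_K),\rho(z_R))\in\{a,1\}^2$. The choices $(a,1)$ and $(1,1)$ give $z_K$ and $z_R$. The choice $(a,a)$ gives $az_R$, which is not on the ellipse. The choice $(1,a)$ gives
\[
z_X:=\tau z_R-z_K.
\]
These four points are distinct, as $z_K$ and $z_R$ are linearly independent. So, if $V(z_X)=\sigma$, then $(1,a)$ is optimal for $z_X$. In that case Lemma \ref{lem:max}(2) gives $[z_X,z_K]>0>[z_X,z_R]$, and therefore
\[
[z_X,z_X]=\tau[z_X,z_R]-[z_X,z_K]<0 .
\]
Let $k,r,x$ be the numbers of indices $i$ with $z_i$ close to $z_K,z_R,z_X$, respectively. By \eqref{eq:pattern}, for large $n$ the matrix $A^{(n)}$ is the blow-up of pattern (c) with these weights. Here $k/n$ and $r/n$ have positive limits, and $x=o(n)$. Also $x\ge1$, because $A^{(n)}$ is a counterexample.

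\emph{Step 2: the rounding error.} We apply Lemma \ref{lem:c}. As $m<\tau x=o(n)$, equation \eqref{eq:m} gives $m/x\to\tau$, and so $\xi/x\to1$.

Let $d\le1/2$ be the distance from $k_0$ to the nearest integer. The number $k-a\xi$ differs from the integer $k+x$ by
\[
\gamma:=x+a\xi=(\tau+o(1))x>0.
\]
Hence $|k-a\xi-k_0|\ge d-\gamma$, and so $(k-a\xi-k_0)^2\ge d^2-2d\gamma\ge d^2-\gamma$. It follows that
\[
\Delta>(2+\tau)d^2-(2+\tau)(\tau+o(1))x+(4\tau-o(1))x^2 .
\]
Since $x\ge1$ and $2+\tau<4$, we get $\Delta>(2+\tau)d^2$ for large $n$. By \eqref{eq:Ank}, the spread of $A^{(n)}$ is then smaller than that of $A_{n,k'}$, where $k'$ is an integer nearest to $k_0$. This contradicts the maximality of $A^{(n)}$.
\end{proof}

\begin{thebibliography}{BRTU22}
\bibitem[Bas19]{Bas} G. Basso, Computation of maximal projection constants, \emph{J. Funct. Anal.} 277 (2019), 3560--3585; arXiv:1901.07866.
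\bibitem[BRTU22]{BRTU} J. Breen, A. W. N. Riasanovsky, M. Tait and J. Urschel, Maximum spread of graphs and bipartite graphs, \emph{Commun. Amer. Math. Soc.} 2 (2022), 417--480.
\bibitem[CCG+25]{CCG} N. J. Calkin, R. M. Corless, L. Gonzalez-Vega, J. R. Sendra and J. Sendra, On the maximal spread of symmetric Bohemian matrices, preprint, 2025.
\bibitem[FX12]{FX} S. M. Fallat and Y. Xing, On the spread of certain normal matrices, \emph{Linear Multilinear Algebra} 60 (2012), 1391--1407.
\bibitem[GHK01]{GHK} D. A. Gregory, D. Hershkowitz and S. J. Kirkland, The spread of the spectrum of a graph, \emph{Linear Algebra Appl.} 332--334 (2001), 23--35.
\bibitem[Mir56]{Mir} L. Mirsky, The spread of a matrix, \emph{Mathematika} 3 (1956), 127--130.
\bibitem[Zha06]{Zhan} X. Zhan, Extremal eigenvalues of real symmetric matrices with entries in an interval, \emph{SIAM J. Matrix Anal. Appl.} 27 (2006), 851--860.
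\end{thebibliography}

\end{document}
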